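\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thbkm}{Theorem BKM}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bve}{\boldsymbol{\varepsilon}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dist}{\operatorname{dist}}

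\begin{document}

\title[The weighted Khintchine theorem on manifolds]{A short proof of the weighted Khintchine theorem on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beresnevich, Datta and Yang that the weighted form of Khintchine's theorem holds on every nondegenerate manifold. Both convergence and divergence are covered, with no extra smoothness. Convergence comes from a single measure estimate, obtained by Poisson summation from the nondivergence theorem of Bernik, Kleinbock and Margulis. Divergence is deduced from the same estimate by Minkowski's theorem and a one-dimensional covering argument, without ubiquity or quasi-independence. The multiplicative convergence theorem follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Simultaneous Diophantine approximation asks how small the numbers $\|qy_1\|,\dots,\|qy_n\|$ can be made by a choice of $q\in\N$. Here $\by=(y_1,\dots,y_n)\in\R^n$ is given and $\|\cdot\|$ is the distance to the nearest integer. The \emph{weighted} problem prescribes a separate bound for each of these numbers, and the \emph{multiplicative} problem prescribes one for their product.

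Given non-increasing functions $\psi,\psi_1,\dots,\psi_n:\N\to(0,1)$, write $\bpsi=(\psi_1,\dots,\psi_n)$ and put
\begin{align*}
\cS_n(\bpsi)&:=\big\{\by\in\R^n:\ \|qy_i\|<\psi_i(q)\ \ (1\le i\le n)\ \text{ for infinitely many }q\in\N\big\},\\
\cS_n^\times(\psi)&:=\big\{\by\in\R^n:\ \|qy_1\|\cdots\|qy_n\|<\psi(q)\ \text{ for infinitely many }q\in\N\big\}.
\end{align*}
By the theorems of Khintchine \cite{Kh} and Gallagher \cite{Gal}, the set $\cS_n(\bpsi)$ is null or of full Lebesgue measure according as
\begin{equation}\label{mainsum}
\sum_{q=1}^\infty\psi_1(q)\cdots\psi_n(q)
\end{equation}
converges or diverges. For $\cS_n^\times(\psi)$ the deciding series is
\begin{equation}\label{multsum}
\sum_{q=1}^\infty\psi(q)(\log q)^{n-1}.
\end{equation}
Beresnevich, Datta and Yang \cite{BDY} proved the following analogues for nondegenerate manifolds, whose definition is recalled in \S\ref{sec:maps}.

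\begin{theorem}[\textsc{Weighted approximation}]\label{thm:main}
Let $\cM\subset\R^n$ be a nondegenerate submanifold and let $\psi_1,\dots,\psi_n:\N\to(0,1)$ be non-increasing. If \eqref{mainsum} converges, then almost no point of $\cM$ lies in $\cS_n(\bpsi)$. If \eqref{mainsum} diverges, then almost every point of $\cM$ lies in $\cS_n(\bpsi)$.
\end{theorem}

\begin{theorem}[\textsc{Multiplicative approximation}]\label{thm:mult}
Let $\cM\subset\R^n$ be a nondegenerate submanifold and let $\psi:\N\to(0,1)$ be non-increasing. If \eqref{multsum} converges, then almost no point of $\cM$ lies in $\cS_n^\times(\psi)$.
\end{theorem}

The aim of this paper is a simpler proof of Theorem~\ref{thm:main}. Its convergence case occupies \S\ref{sec:conv} and its divergence case \S\ref{sec:div}. Theorem~\ref{thm:mult} takes a few more lines, given in \S\ref{sec:mult}.

\subsection{Earlier work and comparison}

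For $\psi_1=\dots=\psi_n$, planar curves were treated in \cite{BDV} (divergence) and \cite{VV} (convergence). In arbitrary dimension, convergence is due to Beresnevich and Yang \cite{BY}. Divergence was obtained successively for analytic manifolds \cite{Ber}, for curves \cite{BVVZ21} and in general \cite{BD}. For unequal functions, the results preceding \cite{BDY} concerned planar curves \cite{BV,BL} and, for convergence, manifolds satisfying a curvature condition \cite{Sri}.

The only complete proof of Theorem~\ref{thm:main} known to us is that of \cite{BDY}. It begins by reducing to $\psi_1\le\dots\le\psi_n$, and it counts rational points near $\cM$ through successive minima and duality. For divergence it refines the nondivergence estimate of Bernik, Kleinbock and Margulis \cite{BKM} so as to control each partial derivative separately. It then builds a ubiquitous system of rectangles and applies a theorem of Kleinbock and Wang \cite{KW}. Both halves are carried out first for graphs and then for a block normal form adapted to the order of the $\psi_i$.

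None of these steps occurs below. Apart from textbook facts, the only result we quote is \cite[Theorem~1.4]{BKM} in its original form. It is also an input of \cite{BDY}, and we apply it once.

The main simplification is in the divergence case. Suppose that $G$ is a compact set of positive measure on which the inequalities have no solution beyond a fixed denominator. We show that the $t$-th term of the dyadically condensed series \eqref{mainsum} is bounded, up to a constant factor and a summable error, by the measure of a shell
$$
\{\by:\ r_t/2<\dist(\by,G)<r_t\}.
$$
These shells are disjoint, so the series converges. We never have to count rational points from below, to separate them, or to estimate the overlaps of their neighbourhoods.

\subsection{Remarks on the method}

Several ingredients are borrowed. In \S\ref{sec:conv}, the plan of removing a set controlled by \cite{BKM} and linearising on small cubes is that of \cite{BY}, and the parameters are essentially those of \cite{BDY}. Linearisation was combined with Fej\'er kernels in \cite{BVVZ17}. Schindler, Srivastava and Technau \cite{SST} recognised that the estimate of \cite{BKM} controls the nonzero frequencies in a Fourier expansion. Chow, Srivastava, Technau and Yu \cite{CSTY} developed this into an independent proof of Theorem~\ref{thm:mult} for smooth manifolds, and noted that their method adapts to weights. They estimate oscillatory integrals after fibring the manifold into curves, which needs additional derivatives; see also \cite{Zhao}. Here we linearise first and use a majorant with compactly supported Fourier transform. The nonzero frequencies then contribute exactly zero, in any dimension and any parametrisation.

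In \S\ref{sec:div}, Minkowski's theorem is applied to linear forms adapted to the tangent space, as in the Dirichlet-type theorem of \cite{BLVV}. The idea of moving in a single direction, attached to the smallest $\psi_i$, is taken from \cite{BDY}. Setting aside small denominators is a familiar step in proofs of ubiquity. Summing the measures of holes over disjoint scales is a device from the theory of porous sets; compare \cite{KR}. Porosity has recently been combined with a Dirichlet-type theorem on manifolds by Koivusalo and Ward \cite{KoW}, in connection with badly approximable points. What we have not seen elsewhere is the use of these devices to derive the divergence case from the convergence estimate.

\section{Set-up and auxiliary results}

\subsection{The theorems in terms of maps}\label{sec:maps}

Throughout, $\mu_d$ is Lebesgue measure on $\R^d$, and $\mu_1$ also denotes length on a line. The standard basis of $\R^d$ is $\be_1,\dots,\be_d$. We write $|\cdot|$ for the supremum norm and $\dist$ for the associated distance.

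Let $\bU\subset\R^d$ be open. As in \cite{KM}, a map $F=(F_1,\dots,F_n):\bU\to\R^n$ is \emph{$l$-nondegenerate} at $\bx$ if it is $C^l$ near $\bx$ and its partial derivatives at $\bx$ of orders $1,\dots,l$ span $\R^n$. It is \emph{nondegenerate} if for almost every $\bx\in\bU$ this holds with some $l$. A manifold is nondegenerate if such maps parametrise it near almost every point. Theorems~\ref{thm:main} and~\ref{thm:mult} are therefore contained in the following statement.

\begin{theorem}\label{thm:maps}
Let $F:\bU\to\R^n$ be nondegenerate and let $\psi,\psi_1,\dots,\psi_n:\N\to(0,1)$ be non-increasing.
\begin{itemize}
\item[(a)] If \eqref{mainsum} converges, then $\mu_d\big(F^{-1}\cS_n(\bpsi)\big)=0$.
\item[(b)] If \eqref{mainsum} diverges, then $\mu_d\big(\bU\setminus F^{-1}\cS_n(\bpsi)\big)=0$.
\item[(c)] If \eqref{multsum} converges, then $\mu_d\big(F^{-1}\cS^\times_n(\psi)\big)=0$.
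\end{itemize}
\end{theorem}

For $t\in\N$ put
$$
\kappa_t:=2^t\psi_1(2^t)\cdots\psi_n(2^t).
$$
By Cauchy's condensation test, \eqref{mainsum} converges if and only if $\sum_t\kappa_t$ does.

\subsection{The nondivergence estimate}

The following is \cite[Theorem~1.4]{BKM}.

\begin{thbkm}
Let $F:\bU\to\R^n$ be $l$-nondegenerate at $\bx_0$. For every sufficiently small ball $B$ centred at $\bx_0$ there is $E>0$ with the following property. Suppose that $0<\delta\le1$, $K>0$, $T_1,\dots,T_n\ge1$ and
$$
\Theta:=\frac{\delta K\,T_1\cdots T_n}{\max_iT_i}\le1 .
$$
Let $\fS$ be the set of $\bx\in B$ for which some $\ba\in\Z^n\setminus\{\mathbf 0\}$ satisfies
$$
\|\ba\cdot F(\bx)\|<\delta,\qquad |\ba\cdot\partial_jF(\bx)|<K\quad(1\le j\le d),\qquad |a_i|<T_i\quad(1\le i\le n).
$$
Then
$$
\mu_d(\fS)\le E\max\big\{\delta,\Theta^{\frac1{n+1}}\big\}^{\frac1{d(2l-1)}}\mu_d(B).
$$
\end{thbkm}

\subsection{Reduction to a ball}\label{sec:ball}

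\begin{lemma}\label{lem:grad}
If $F$ is nondegenerate, then at almost every point of $\bU$ none of the gradients $\nabla F_1,\dots,\nabla F_n$ vanishes.
\end{lemma}

\begin{proof}
Fix $l$ and work on the open set where $F$ is $l$-nondegenerate. For a $C^1$ function $g$, the set $\{g=0,\ \nabla g\ne\mathbf 0\}$ is a $C^1$ hypersurface and hence null. Remove these sets for all partial derivatives $g$ of $F_i$ of orders $1,\dots,l-1$. If $\nabla F_i$ vanishes at a remaining point, then by induction so do all partial derivatives of $F_i$ of orders $1,\dots,l$. This contradicts $l$-nondegeneracy.
\end{proof}

It suffices to prove Theorem~\ref{thm:maps} in a neighbourhood of almost every point $\bx_0$. So let $F$ be $l$-nondegenerate at $\bx_0$, with $\nabla F_i(\bx_0)\ne\mathbf 0$ for all $i$. We may assume that $l\ge2$. Indeed, if $l=1$, then $F$ is a submersion near $\bx_0$. A local $C^1$ change of variables, which preserves null sets, turns it into a linear surjection, and such a map is $2$-nondegenerate.

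We can now fix an open ball $B$ centred at $\bx_0$ to which Theorem~BKM applies, and a constant $M\ge1$, such that for all $\bx,\by\in B$ and all $i$
\begin{gather}
|F_i(\by)-F_i(\bx)|\le M|\by-\bx|,\label{eq:lip}\\
|F_i(\by)-F_i(\bx)-\nabla F_i(\bx)\cdot(\by-\bx)|\le M|\by-\bx|^2,\label{eq:taylor}
\end{gather}
and such that
\begin{equation}\label{eq:direction}
\text{for each $k$ there is $j$ with }\ |\partial_jF_k|\ge M^{-1}\ \text{ throughout }B.
\end{equation}
From now on we work in $B$. Constants implied by $\ll$ depend only on $F$, $B$, $l$ and $M$.

\subsection{A covering lemma}

The next statement is the Hardy--Littlewood maximal inequality along one direction. We include its standard proof.

\begin{lemma}\label{lem:cover}
Let $\Omega\subset\R^d$ be open, $\theta>0$ and $1\le j\le d$. Let $X$ be the union of all compact segments $I$ parallel to $\be_j$ such that $\mu_1(I\cap\Omega)>\theta\mu_1(I)$. Then $\theta\mu_d(X)\le2\mu_d(\Omega)$.
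\end{lemma}

\begin{proof}
Since $\Omega$ is open, the strict inequality survives small translations and small enlargements of $I$. In particular, $X$ is open. Let $\ell$ be a line parallel to $\be_j$. Any compact subset of $X\cap\ell$ is covered by finitely many open intervals satisfying the inequality, and in a minimal subcover no point lies in three of them. Hence $\theta\mu_1(X\cap\ell)\le2\mu_1(\Omega\cap\ell)$. Now apply Fubini's theorem.
\end{proof}

\section{Upper bound and weighted convergence}\label{sec:conv}

\subsection{The measure estimate}

For $Q\ge1$ and $\bve=(\ve_1,\dots,\ve_n)\in(0,1]^n$, consider the open set
$$
A(Q,\bve):=\big\{\bx\in B:\ \|qF_i(\bx)\|<\ve_i\ \ (1\le i\le n)\ \text{ for some integer } q\in[Q,2Q)\big\}.
$$
The following estimate plays the part of the measure bound at the end of \cite[\S5]{BDY}.

\begin{proposition}\label{prop:upper}
Let $\gamma:=\frac{1}{4d(2l-1)(n+1)}$. For all $Q\ge1$ and $\bve\in(0,1]^n$,
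$$
\mu_d\big(A(Q,\bve)\big)\ll Q\ve_1\cdots\ve_n+Q^{-\gamma}.
$$
\end{proposition}

\begin{proof}
Put $\kappa:=Q\ve_1\cdots\ve_n$. If $\kappa<Q^{-1/4}$, increase the $\ve_i$ within $(0,1]$ until $\kappa=Q^{-1/4}$. This enlarges $A(Q,\bve)$, and $Q^{-1/4}\le Q^{-\gamma}$. So we may assume that $\kappa\ge Q^{-1/4}$. Let
$$
\ve_*:=\min_i\ve_i,\qquad \rho:=(\ve_*/Q)^{1/2}\le Q^{-1/2},
$$
and let $\fS$ be the set in Theorem~BKM with
$$
\delta=Q^{-1},\qquad K=(Q\rho)^{-1},\qquad T_i=\ve_i^{-1}.
$$
Here $\Theta=\ve_*/(Q\rho\kappa)=\rho/\kappa\le Q^{-1/4}$, and therefore $\mu_d(\fS)\ll Q^{-\gamma}$.

Cover $B$ by $\ll\rho^{-d}$ cubes of side $\rho$ with edges parallel to the axes. It remains to show that
\begin{equation}\label{eq:cube}
\mu_d\big(A(Q,\bve)\cap\Delta\big)\ll\kappa\rho^d
\end{equation}
for each of these cubes $\Delta$ that contains a point $\bx\in B\setminus\fS$. Fix such $\Delta$ and $\bx$.

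Let $\by\in A(Q,\bve)\cap\Delta$, so that $|qF_i(\by)-p_i|<\ve_i$ for some $q\in[Q,2Q)$, some $\bp\in\Z^n$ and all $i$. Put $\bu:=q(\by-\bx)$. Then $|\bu|\le2Q\rho$, and \eqref{eq:taylor} gives
\begin{equation}\label{eq:linear}
|qF_i(\bx)+\nabla F_i(\bx)\cdot\bu-p_i|\le\ve_i+2QM\rho^2\le3M\ve_i\qquad(1\le i\le n).
\end{equation}

Write $e(z):=e^{2\pi iz}$ and $\widehat w(\xi):=\int w(z)e(-\xi z)\,dz$. Choose an even Schwartz function $w\ge0$, depending only on $M$, such that $w\ge1$ on $[-3M,3M]$ and $\widehat w$ is supported in $(-1,1)$. For instance, take $w(z)=\widehat\phi(\eta z)^2$, where $\phi\in C_c^\infty(-\frac12,\frac12)$ is real and even with $\int\phi=2$, and $\eta>0$ is small. For each $q\in[Q,2Q)$ we have $d\by=q^{-d}d\bu\le Q^{-d}d\bu$. Hence, by \eqref{eq:linear}, the left side of \eqref{eq:cube} is at most
$$
\Sigma:=Q^{-d}\sum_{q\in\Z}w\Big(\frac qQ\Big)\int_{\R^d}\prod_{j=1}^dw\Big(\frac{u_j}{Q\rho}\Big)\prod_{i=1}^n\sum_{p_i\in\Z}w\Big(\frac{qF_i(\bx)+\nabla F_i(\bx)\cdot\bu-p_i}{\ve_i}\Big)\,d\bu .
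$$
By Poisson summation, for every real $z$,
$$
\sum_{p\in\Z}w\Big(\frac{z-p}{\ve_i}\Big)=\ve_i\sum_{a\in\Z}\widehat w(\ve_ia)e(az),\qquad
\sum_{q\in\Z}w\Big(\frac qQ\Big)e(qz)=Q\sum_{a_0\in\Z}\widehat w\big(Q(a_0+z)\big),
$$
where the sums on the right are finite. Apply the first identity to each $p_i$, integrate in $\bu$, and apply the second identity to $q$. This gives
$$
\Sigma=\kappa\rho^d\sum_{(a_0,\ba)\in\Z^{n+1}}\widehat w\big(Q(a_0+\ba\cdot F(\bx))\big)\prod_{j=1}^d\widehat w\big(Q\rho\,\ba\cdot\partial_jF(\bx)\big)\prod_{i=1}^n\widehat w(\ve_ia_i).
$$
A term vanishes unless $|a_0+\ba\cdot F(\bx)|<\delta$, $|\ba\cdot\partial_jF(\bx)|<K$ and $|a_i|<T_i$ for all $j$ and $i$. Since $\bx\notin\fS$, these inequalities force $\ba=\mathbf 0$, and then $a_0=0$. Thus $\Sigma=\widehat w(0)^{1+d+n}\kappa\rho^d$, which proves \eqref{eq:cube}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maps}(a)}

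By monotonicity, every point of $B\cap F^{-1}\cS_n(\bpsi)$ lies in $A(2^t,\bpsi(2^t))$ for infinitely many $t$. By Proposition~\ref{prop:upper},
$$
\sum_t\mu_d\big(A(2^t,\bpsi(2^t))\big)\ll\sum_t\big(\kappa_t+2^{-\gamma t}\big)<\infty,
$$
and the Borel--Cantelli lemma applies.\qed

\medskip

We record a special case for later use.

\begin{corollary}\label{cor:dioph}
For almost every $\bx\in B$ and every $i$, we have $\|qF_i(\bx)\|\ge q^{-2}$ for all large $q$. In particular, $F_i(\bx)$ is irrational.
\end{corollary}

\begin{proof}
Take $\psi_i(q)=\min\{\frac12,q^{-2}\}$. Let the other functions equal $\frac23$, so that they impose no condition.
\end{proof}

\section{Shells and divergence}\label{sec:div}

To prove Theorem~\ref{thm:maps}(b), we assume that $B\setminus F^{-1}\cS_n(\bpsi)$ has positive measure and show that $\sum_t\kappa_t<\infty$. Only the indices in
$$
\cT:=\{t\in\N:\ \kappa_t\ge t^{-2}\}
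$$
need to be considered.

\subsection{The shells}

By Corollary~\ref{cor:dioph} and the inner regularity of $\mu_d$, there are $N\in\N$ and a compact set $G\subset B$ with $\mu_d(G)>0$ such that, for every $\bx\in G$,
\begin{gather}
\text{no $q\ge N$ satisfies }\ \|qF_i(\bx)\|<\psi_i(q)\ \text{ for all }i,\label{eq:G1}\\
\|qF_i(\bx)\|\ge N^{-1}q^{-2}\quad\text{for all $q\in\N$ and all $i$}.\label{eq:G2}
\end{gather}
Define
$$
r_t:=\frac{\min_i\psi_i(2^t)}{3M\,2^t},\qquad L_t:=\big\{\by\in B:\ r_t/2<\dist(\by,G)<r_t\big\}.
$$
Monotonicity gives $r_{t+1}\le r_t/2$. The open sets $L_t$ are therefore disjoint, and
\begin{equation}\label{eq:shells}
\sum_t\mu_d(L_t)\le\mu_d(B)<\infty .
\end{equation}

\subsection{Finding holes}

The next lemma provides, near each point of $G$, a ball on which the inequalities have a solution. Put $c:=3^{-n}M^{-2}$.

\begin{lemma}\label{lem:hole}
For every sufficiently large $t\in\cT$ there is an index $j$ with the following property. For each $\bx\in G$ there are an integer $q$ with $2^{t/(3n)}\le q\le2^t$ and a point $\by\in B\cap(\bx+\R\be_j)$ such that, with $r:=2^tr_t/q$,
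\begin{itemize}
\item[(i)] $c\kappa_t|\by-\bx|<r$;
\item[(ii)] $\|qF_i(\by')\|<\psi_i(2^t)$ for all $i$ and all $\by'\in B$ with $|\by'-\by|<r$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $Q:=2^t$ and $\ve_i:=\psi_i(Q)$. Let $\ve_k$ be the least of the $\ve_i$, and let $j$ correspond to $k$ as in \eqref{eq:direction}. Put $R:=3^{n-1}\ve_k/\kappa_t$. Since $\ve_k\le(\kappa_t/Q)^{1/n}$ and $\kappa_t\ge t^{-2}$,
\begin{equation}\label{eq:R}
R\ll t^2Q^{-1/n},\qquad R^2/\ve_k\ll t^4Q^{-1/n}.
\end{equation}
Both bounds tend to $0$ as $t\to\infty$. All the conditions on the size of $t$ below are independent of $\bx$.

Fix $\bx\in G$. Put $v_i:=\partial_jF_i(\bx)$, and regard $z_i:=qF_i(\bx)-p_i$ as a linear form in $(q,\bp)$. Consider the system
\begin{equation}\label{eq:mink}
|q|\le Q,\qquad |z_k|<R,\qquad \Big|z_i-\frac{v_i}{v_k}z_k\Big|<\frac{\ve_i}3\quad(i\ne k).
\end{equation}
Its $n+1$ linear forms have determinant $\pm1$, and the product of the right sides is $1$. By Minkowski's linear forms theorem it has a nonzero integer solution $(q,\bp)$, and we may take $q\ge0$. For large $t$ we have $R<1$, so $q=0$ would give $p_k=0$ and then $\bp=\mathbf 0$. Hence $q\ge1$. Now \eqref{eq:G2} yields $N^{-1}q^{-2}\le|z_k|<R$. By \eqref{eq:R}, this implies $q\ge Q^{1/(3n)}$ for large $t$.

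Define
$$
\by:=\bx-\frac{z_k}{qv_k}\,\be_j .
$$
As $r=\ve_k/(3Mq)$, we have
$$
|\by-\bx|<\frac{MR}q=\frac{r}{c\kappa_t},
$$
which is (i). Also $\by\in B$ for large $t$, because $G$ is compact and $R\to0$. By \eqref{eq:taylor}, \eqref{eq:mink} and \eqref{eq:R}, for large $t$ and every $i$, including $i=k$,
$$
|qF_i(\by)-p_i|\le\Big|z_i-\frac{v_i}{v_k}z_k\Big|+qM|\by-\bx|^2\le\frac{\ve_i}3+M^3R^2\le\frac{2\ve_i}3 .
$$
By \eqref{eq:lip}, replacing $\by$ with a point $\by'$ as in (ii) changes the left side by less than $qMr=\ve_k/3$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maps}(b)}

Let $m\in\N$ be a constant to be chosen, and let $t\in\cT$ be large. To account for small denominators, define the open set
$$
W_t:=\bigcup_{s}A\big(2^s,\bpsi(2^t)\big),
$$
where $s$ runs over the integers with $\lfloor t/(3n)\rfloor\le s<t-m$. By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:W}
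\mu_d(W_t)\ll\sum_s\big(2^{s-t}\kappa_t+2^{-\gamma s}\big)\ll2^{-m}\kappa_t+2^{-\gamma t/(3n)}.
\end{equation}

Let $\bx\in G$. Take $q$, $\by$ and $r$ from Lemma~\ref{lem:hole}, and let $I\subset B$ be the segment from $\bx$ to $\by$. For large $t$ we have $q\ge N$, and $\psi_i(2^t)\le\psi_i(q)$ by monotonicity. So (ii) and \eqref{eq:G1} show that
\begin{equation}\label{eq:far}
\mu_1(I)\ge\dist(\by,G)\ge r\ge r_t .
\end{equation}

\medskip

\noindent\textbf{Case 1:} $q<2^{t-m}$. By (ii), the points of $I$ at distance less than $r$ from $\by$ lie in $W_t$. By \eqref{eq:far} and (i),
$$
\mu_1(I\cap W_t)\ge r>c\kappa_t\,\mu_1(I).
$$

\medskip

\noindent\textbf{Case 2:} $q\ge2^{t-m}$. Then $r_t\ge2^{-m}r$. The function $\dist(\cdot,G)$ vanishes at $\bx$ and is at least $r_t$ at $\by$, so it maps $I\cap L_t$ onto $(r_t/2,r_t)$. Being $1$-Lipschitz, it does not increase length. Hence, by (i),
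$$
\mu_1(I\cap L_t)\ge r_t/2>2^{-m-1}c\kappa_t\,\mu_1(I).
$$

\medskip

Every $\bx\in G$ falls under one of the two cases, and for a given $t$ all the segments are parallel to the same $\be_j$. Applying Lemma~\ref{lem:cover} to $W_t$ and to $L_t$, and then using \eqref{eq:W}, we obtain
\begin{align*}
c\kappa_t\,\mu_d(G)&\le2\mu_d(W_t)+2^{m+2}\mu_d(L_t)\\
&\le C2^{-m}\kappa_t+C2^{-\gamma t/(3n)}+2^{m+2}\mu_d(L_t),
\end{align*}
where $C$ is independent of $m$ and $t$. Fix $m$ so that $C2^{-m}\le\frac12c\mu_d(G)$. Then, for all large $t\in\cT$,
$$
\tfrac12c\mu_d(G)\,\kappa_t\le C2^{-\gamma t/(3n)}+2^{m+2}\mu_d(L_t).
$$
The right side is summable by \eqref{eq:shells}. Since $\kappa_t<t^{-2}$ for $t\notin\cT$, it follows that $\sum_t\kappa_t<\infty$. This proves Theorem~\ref{thm:maps}(b) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{The multiplicative case}\label{sec:mult}

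It remains to prove Theorem~\ref{thm:maps}(c). As in \cite{BDY} and \cite{CSTY}, we cover the hyperbolic region by boxes. For $t\in\N$, let $\mathcal E_t$ be the set of vectors $\bve\in(0,1]^n$ of the form
$$
\ve_i=2^{-k_i}\quad(1\le i<n),\qquad \ve_n=\min\Big\{1,\ \frac{2^{n-1}\psi(2^t)}{\ve_1\cdots\ve_{n-1}}\Big\},
$$
with integers $0\le k_i\le2t+1$. There are $(2t+2)^{n-1}$ of them, and each satisfies $\ve_1\cdots\ve_n\le2^{n-1}\psi(2^t)$.

Let $\bx\in B\cap F^{-1}\cS_n^\times(\psi)$ satisfy the conclusion of Corollary~\ref{cor:dioph}. Take a large $q$ with $\prod_i\|qF_i(\bx)\|<\psi(q)$, and define $t$ by $2^t\le q<2^{t+1}$. For $i<n$ define $k_i$ by $2^{-k_i-1}\le\|qF_i(\bx)\|<2^{-k_i}$. Then $0\le k_i\le2t+1$, and $\bx\in A(2^t,\bve)$ for the corresponding $\bve\in\mathcal E_t$. This happens for infinitely many $t$. By Proposition~\ref{prop:upper},
$$
\sum_t\sum_{\bve\in\mathcal E_t}\mu_d\big(A(2^t,\bve)\big)\ll\sum_tt^{n-1}\big(2^t\psi(2^t)+2^{-\gamma t}\big).
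$$
The last series converges because \eqref{multsum} does and $\psi$ is non-increasing. By the Borel--Cantelli lemma, such points $\bx$ form a null set.\qed

\end{document}
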